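# A short proof of Gasbarri's theorem on analytic subvarieties with many rational points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasbarri extended the Bombieri–Schneider–Lang theorem to holomorphic maps of finite order from a conformally parabolic Kähler manifold of dimension $d$ to an algebraic variety of dimension $N>d$. We give a short proof of his theorem. Hartogs' lemma provides a fixed point at which infinitely many auxiliary sections are not too small, and the first main theorem at that point bounds their divisors. Neither Arakelov geometry nor a Schwarz lemma for jets is needed. The proof treats all dimensions and all number fields at once, and it lowers the constant from $\frac{N+1}{N-d}$ to $\frac{N}{N-d}$.

*Mathematics Subject Classification:* 11J81, 11J97, 32H30.
*Key words:* Bombieri–Schneider–Lang theorem, $LG$-germs, Evans kernel, Lelong numbers.

## 1 Introduction

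Consider $d+1$ algebraically independent meromorphic functions of finite order on $\mathbb C^d$ which satisfy a polynomial differential system over a number field $K$. The points where they all take values in $K$ lie on an algebraic hypersurface. This is the theorem of Schneider and Lang [La] for $d=1$, and of Bombieri [Bom] in general.

Gasbarri [Ga] generalized both hypotheses. He replaced the differential system by a local condition on Taylor coefficients, that of being an *$LG$-germ*. He replaced $\mathbb C^d$ by any *conformally parabolic* Kähler manifold; this class contains the non-compact parabolic Riemann surfaces and the smooth affine varieties. The role of the hypersurface is played by a closed positive current of bounded mass. The definitions are recalled in §2 and §3.

Throughout, $K\subset\mathbb C$ is a number field and $X\subset\mathbb P^M_K$ is a quasi-projective variety of dimension $N$. We write $\nu(\Theta,p)$ for the Lelong number of a current $\Theta$ at $p$. We prove the following.

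**1.1 Theorem.** *Let $(A,\omega)$ be a conformally parabolic Kähler manifold of dimension $d<N$. Let $\gamma\colon A\to X(\mathbb C)$ be a holomorphic map of finite order $\rho$ with Zariski dense image. There is a closed positive $(1,1)$-current $\Theta$ on $A$ such that*
$$\int_A\Theta\wedge\omega^{d-1}\le\frac{N}{N-d}\,\rho,$$
*and such that*
$$\alpha\,[F:\mathbb Q]\;\nu(\Theta,p)\ge 1$$
*whenever $\gamma$ parametrizes at $p$ an $LG$-germ of type $\alpha$ over a number field $F$.*

For $S\subset X(\overline K)$, let $S_r$ be the set of points of $S$ of degree at most $r$ over $K$. Taking $T=\alpha[K:\mathbb Q]\,\Theta$ gives:

**1.2 Corollary.** *Suppose moreover that, at every $p\in\gamma^{-1}(S)$, the map $\gamma$ parametrizes an $LG$-germ of type $\alpha$ over $K(\gamma(p))$. Then there is a closed positive $(1,1)$-current $T$ with*
$$\int_A T\wedge\omega^{d-1}\le\frac{N}{N-d}\,\rho\alpha[K:\mathbb Q],\qquad \nu(T,p)\ge\frac1{[K(\gamma(p)):K]}\quad\text{for all }p\in\gamma^{-1}(S).$$
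*In particular, for every $r$, the current $T_r=rT$ has Lelong number at least $1$ at each point of $\gamma^{-1}(S_r)$.*

The last assertion is the main theorem of [Ga] (Theorem 1.4 there), with $N$ in place of $N+1$ in the numerator. The first assertion is Theorem 1.5 of [Ga], with $N$ in place of $2(N+1)$.

When $d=1$, the current $T$ is a measure and $\nu(T,p)=T(\{p\})$. This gives Theorem 1.1 and Corollary 1.2 of [Ga]:

**1.3 Corollary.** *If, in 1.2, $A$ is a parabolic Riemann surface with a fixed positive singularity, then*
$$\frac{\operatorname{Card}\gamma^{-1}(S_r)}{r}\le\sum_{p\in\gamma^{-1}(S)}\frac1{[K(\gamma(p)):K]}\le\frac N{N-1}\,\rho\alpha[K:\mathbb Q].$$

The only earlier proof of the general theorem known to us is the one in [Ga], whose one-dimensional part is credited there to Bost. It has two main ingredients. One is an algebraization criterion, obtained from the slope inequality and an arithmetic Hilbert–Samuel estimate. The other is a Schwarz lemma for jets, obtained by placing the pole of the Evans kernel at a point where the section vanishes. For $d\ge2$ this produces divergent terms. They are matched using a blow-up, the asymptotics of the kernel at its pole, and volume estimates for divisors.

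We avoid the second ingredient by placing the pole elsewhere. A lower bound for a jet gives a nearby point where the section is not too small. That point moves with the section, and the definition of an Evans kernel says nothing about uniformity in the pole. However, Hartogs' lemma shows that *one* point serves for infinitely many sections. At that point the first main theorem is a single integration by parts, the same in every dimension. In place of the first ingredient we use the box principle at one complex place.

The other ideas in the proof are known.

- The general scheme is Bombieri's [Bom]; see also the account in [Si, §2]. One builds an auxiliary function, applies Cauchy's inequality to its first non-zero jet, and takes a limit of normalized divisors.
- Making Taylor coefficients small, and letting Liouville's inequality force them to vanish, is the method of Waldschmidt's universal auxiliary functions [Wa1], [Wa2].
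- Weighting the orders of vanishing by the degrees of the points follows Herblot [He]. Extending a theorem of Bertrand, she proved the weighted inequality with constant $\frac N{N-1}$ for affine curves, by the slope method.
- Lemma 2.3 is an elementary form of the estimate in [Ga, §3], and Lemma 3.2 is classical. Both are proved here in full.

Section 2 contains the arithmetic inequality and Section 3 the analytic one. Theorem 1.1 is proved in Section 4.

**1.4 Application.** *In 1.2, suppose that $A$ is Zariski open in a projective manifold $\overline A$ and that $\omega$ is the restriction of a Kähler form on $\overline A$. Then $\gamma^{-1}(S_r)$ is not Zariski dense.*

*Proof:* The current $T_r$ has finite mass, so by the Skoda–El Mir theorem it extends to a closed positive current on $\overline A$. By Siu's theorem, the points where its Lelong number is at least $1$ form an analytic set of dimension less than $d$ (for both theorems see [De, Ch. III]). This set is algebraic by Chow's theorem. ∎

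For affine $A$, a degree estimate is deduced in [Ga] from the main theorem by a separate argument, which we do not revisit.

**1.5 Remark.** The order is normalized classically, so that $e^z$ has order $1$ on $\mathbb C$. This agrees with the remark closing the introduction of [Ga]. Some formulas of [Ga] use the kernel $\log|z|^2$, which taken literally would halve $\rho$, but the theorem is false under that reading. Indeed, the map
$$z\mapsto\bigl(z,\ e^z,\ \cosh(\sqrt2\,z),\ \cosh(\sqrt3\,z)\bigr)$$
has Zariski dense image in $\mathbb A^4$ and integer derivatives at $0$. So it parametrizes at $0$ an $LG$-germ of type $1$ over $\mathbb Q$, and the value $\rho=\frac12$ would give $1\le\frac53\cdot\frac12$.

## 2 $LG$-germs

Let $F$ be a number field with $K\subset F\subset\mathbb C$. We count each embedding $F\to\mathbb C$ as an infinite place, and normalize the finite absolute values so that $\prod_v|c|_v=1$ for $c\in F^*$. For $I\in\mathbb N^d$, put $|I|=i_1+\dots+i_d$ and $I!=i_1!\cdots i_d!$. Let $\Delta_t\subset\mathbb C^d$ be the open polydisc of radius $t$ centred at $0$.

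**2.1 Definition.** Let $P\in X(F)$ be a smooth point, let $V$ be a smooth formal germ of dimension $d$ in $X_F$ at $P$, and let $\alpha\ge0$. We call $V$ an *$LG$-germ of type $\alpha$ over $F$* if the following two conditions hold.

(a) The germ $V$ is analytic at every place of $F$.

(b) In some étale coordinates $Z_1,\dots,Z_N$ over $F$ centred at $P$, there is a formal parametrization $\psi\colon\widehat{\mathbb A}^d_F\xrightarrow{\sim}V$, given by $Z_l\circ\psi=\sum_I a_{l,I}z^I$, such that
$$|a_{l,I}|_v\le C_v^{|I|}\,|I!|_v^{-\alpha}\qquad(v\notin\Sigma).$$
Here $\Sigma$ is a finite set of places containing the infinite ones, $C_v\ge1$, and $\prod_{v\notin\Sigma}C_v<\infty$.

This is the definition of [Ga, §3]. Analyticity at the infinite places is the standing assumption of [Ga, §2].

**2.2 Definition.** We say that $\gamma$ *parametrizes $V$ at $p$* if $\gamma(p)=P$ and the complex analytic germ $V$ has a representative which lies in $\gamma(A)$ and contains the image of a neighbourhood of $p$.

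This holds if $V$ is the germ of the set $\gamma(A)$ at $P$. It also holds if $\gamma$ maps a neighbourhood of $p$ onto a neighbourhood of $P$ in $V$. We do not require $\gamma$ to be an immersion.

All the arithmetic we need is the following Liouville inequality.

**2.3 Lemma.** *Let $V$ be an $LG$-germ of type $\alpha$ over $F$. Let $y=(y_1,\dots,y_N)$ be rational functions on $X_F$ which are regular at $P$. There are a holomorphic chart $\varphi$ of $V$, defined near $\overline\Delta_2$, with $\varphi(0)=P$ and arbitrarily small image, and a constant $C$, with the following property.*

*Let $m\ge1$, and let $Q\in\mathbb Z[Y_1,\dots,Y_N]$ have degree at most $m$ and coefficients of modulus at most $2^m$. If $f=Q(y\circ\varphi)$ vanishes to finite order exactly $i$ at $0$, then every non-zero Taylor coefficient $c$ of $f$ of degree $i$ satisfies*
$$\log|c|\ge-\alpha[F:\mathbb Q]\log i!-C(i+m).$$

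*Proof:* Write $V$ as a graph over $d$ of the coordinates $Z_l$. This gives a parametrization $\varphi$ over $F$, which converges at every place by (a) and the implicit function theorem. After an $F$-linear change of variables, $\varphi$ has the same linear part as $\psi$. The two parametrizations then differ by a substitution tangent to the identity. So $f$ and $Q(y\circ\psi)$ have the same homogeneous part of lowest degree, and we may compute $c\in F^*$ from either.

Enlarge $\Sigma$ so that the expansions of the $y_l$ in powers of $Z$ have $\Sigma$-integral coefficients. This is possible because the point $P$, the étale map $Z$ and the regular functions $y_l$ spread out over a ring of $\Sigma$-integers.

Let $v\notin\Sigma$. The series $\sum b_Iz^I$ with $|b_I|_v\le C_v^{|I|}|I!|_v^{-\alpha}$ form a ring, because $I!\,J!$ divides $(I+J)!$. This ring is $z$-adically closed, and it contains the $v$-integral constants and the $Z_l\circ\psi$. Hence it contains $Q(y\circ\psi)$. Since $I!$ divides $|I|!$, we get $|c|_v\le C_v^i\,|i!|_v^{-\alpha}$. Therefore
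$$\sum_{v\notin\Sigma}\log|c|_v\le\alpha[F:\mathbb Q]\log i!+O(i).$$

At each of the finitely many $v\in\Sigma$, the series $f$ is bounded by $e^{O(m)}$ on a fixed polydisc. Cauchy's inequality gives $\log|c|_v\le O(i+m)$. The product formula now yields the lower bound for $|c|$.

Finally, replace $\varphi(z)$ by $\varphi(\delta z)$ with $\delta>0$ small. This multiplies $c$ by $\delta^i$, and so changes only $C$. ∎

## 3 Conformally parabolic manifolds

We put $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$, so that $dd^c\log|z|=\delta_0$ on $\mathbb C$.

**3.1 Definition** ([Ga, §5]). A connected Kähler manifold $(A,\omega)$ of dimension $d$ is *conformally parabolic* if it is equipped with an *Evans kernel*. This is a family $(g_q)_{q\in A}$ of locally integrable functions such that:

(a) $g_q$ is smooth outside $q$, and $dd^cg_q\wedge\omega^{d-1}=\delta_q$;

(b) $g_q$ tends to $+\infty$ at infinity;

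(c) for all $p$ and $q$, the difference $g_p-g_q$ is bounded outside some compact set.

By (a), $g_q$ is subharmonic, so it is bounded above on compact sets.

On a non-compact parabolic Riemann surface, every positive singularity $\tau$, normalized to have the flux of $\log|z|$, has an Evans kernel with $g_q-\tau$ bounded near infinity [SN, p. 355 ff.]. This is why 1.3 is a case of 1.2.

Let $L=\mathcal O_{\mathbb P^M}(1)$ carry the Fubini–Study metric. The *characteristic function* and the *order* of a non-constant holomorphic map $\gamma\colon A\to X(\mathbb C)$ are
$$T_{\gamma,q}(R)=\int_A(\log R-g_q)^+\,\gamma^*c_1(L)\wedge\omega^{d-1},\qquad \rho=\limsup_{R\to\infty}\frac{\log T_{\gamma,q}(R)}{\log R}.$$

Split the integral into a large compact set and its complement. By (c), we get $T_{\gamma,q}(R)\le T_{\gamma,p}(CR)+O(\log R)$ for some constant $C$. So $\rho$ does not depend on $q$, and for the same reason it can be computed with $\tau$ on a Riemann surface. Any other positive form on the closure of $X$ is comparable to $c_1(L)$ and gives the same order.

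We need the first main theorem only at a point where the section does not vanish.

**3.2 Lemma.** *Let $q\in A$. There is $R_0$ such that, for all $R\ge R_0$, all $D\ge1$ and every bounded holomorphic section $s$ of $\gamma^*L^D$ with $s(q)\ne0$,*
$$\int_A(\log R-g_q)^+\,[\operatorname{div}s]\wedge\omega^{d-1}\le D\,T_{\gamma,q}(eR)+\log\frac{\sup_A\|s\|}{\|s(q)\|}.$$

*Proof:* Choose $R_0$ such that $g_q<\log R_0-1$ near $q$. Let $\chi$ be a smooth convex function on $\mathbb R$ with $\chi(x)=x^+$ for $|x|\ge1$. Then $x^+\le\chi(x)\le(x+1)^+$.

The function $h=\chi(\log R-g_q)$ has compact support and equals $\log R-g_q$ near $q$. Hence
$$dd^ch\wedge\omega^{d-1}=\mu-\delta_q,\qquad \mu=\chi''(\log R-g_q)\,dg_q\wedge d^cg_q\wedge\omega^{d-1}\ge0.$$
Since $\omega$ is closed, the left side has total mass $0$. So $\mu$ is a probability measure.

The function $u=\log\|s\|$ is smooth near $q$, and $h$ is smooth away from $q$. We may therefore integrate by parts:
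$$\int_A h\,dd^cu\wedge\omega^{d-1}=\int_A u\,d\mu-u(q)\le\sup_A u-u(q).$$
Now insert the Poincaré–Lelong formula $dd^cu=[\operatorname{div}s]-D\,\gamma^*c_1(L)$ and use the two bounds on $\chi$. ∎

## 4 Algebraic points on the image of a map of finite order

We keep the hypotheses of Theorem 1.1. We use the following classical consequence of Fatou's lemma and the sub-mean value inequality [Kl, Theorem 2.6.4].

**4.1 Lemma** (Hartogs). *Let $(u_m)$ be subharmonic functions on an open set $\Omega\subset\mathbb C^d$ which are uniformly bounded above. If $\limsup_m u_m(z)\le a$ for every $z\in\Omega$, then $\limsup_m\max_E u_m\le a$ for every compact $E\subset\Omega$.*

We first treat finitely many points and a compact part of $A$.

**4.2 Proposition.** *For $1\le j\le k$, suppose that $\gamma$ parametrizes at $p_j$ an $LG$-germ $V_j$ of type $\alpha_j$ over $F_j$, and let $\kappa_j>\alpha_j[F_j:\mathbb Q]$. Let $B\subset A$ be compact and let $\lambda>\frac N{N-d}\rho$. Then there is a closed positive $(1,1)$-current $\Theta$ on $A$ with*
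$$\int_B\Theta\wedge\omega^{d-1}\le\lambda\qquad\text{and}\qquad\nu(\Theta,p_j)\ge\frac1{\kappa_j}\quad(1\le j\le k).$$

*Proof:* Fix $\theta\in(d/N,1)$ and $\varepsilon>0$ such that
$$\frac{(1+\varepsilon)(\rho+\varepsilon)}{1-\theta}<\lambda.$$
Choose linear forms $\ell_0,\dots,\ell_N$ over $K$ such that $\ell_0$ vanishes at no $\gamma(p_j)$ and the functions $y_l=\ell_l/\ell_0$, $1\le l\le N$, are algebraically independent on $X$. Let $\varphi_j$ be a chart of $V_j$ given by Lemma 2.3, with image in $\gamma(A)\cap\{\ell_0\ne0\}$.

Let $m$ be a large integer and put $D=\lfloor m^\theta\rfloor$. All implied constants below are independent of $m$.

*Step 1: the auxiliary section.* There are at least $2^{mD^N/N!}$ polynomials $Q$ in $N$ variables of degree at most $D$ with coefficients in $\{0,1,\dots,2^m\}$. For each of them, the $k$ functions $Q(y\circ\varphi_j)$ are bounded by $e^{O(m)}$ on $\Delta_2$. The same bound then holds for their Taylor coefficients of degree less than $m$, of which there are $O(m^d)$.

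Cut the range of each of these coefficients into squares of diameter $e^{-m\log^2m}$. This sorts the polynomials into $\exp O(m^{d+1}\log^2m)$ boxes. Since $\theta N>d$, two polynomials fall into the same box. Let $Q_m\ne0$ be their difference, and put
$$f_{m,j}=Q_m(y\circ\varphi_j),\qquad s_m=\gamma^*\bigl(\ell_0^D\,Q_m(y)\bigr)\in H^0(A,\gamma^*L^D).$$

Since $\gamma(A)$ is Zariski dense and $A$ is connected, $s_m$ does not vanish identically near any $p_j$. As $\gamma$ maps a neighbourhood of $p_j$ into $V_j$, the function $f_{m,j}$ has a finite order $i_{m,j}$ at $0$, and $\operatorname{ord}_{p_j}s_m\ge i_{m,j}$.

We have $i_{m,j}\ge m$. Otherwise Lemma 2.3 would give a coefficient of $f_{m,j}$ of degree less than $m$ and of modulus at least $e^{-O(m\log m)}$. But all such coefficients have modulus at most $e^{-m\log^2m}$.

Now put
$$n=n(m)=\min_j\kappa_j\,i_{m,j},\qquad \Theta_m=\frac1n\,[\operatorname{div}s_m].$$
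Then $\nu(\Theta_m,p_j)\ge1/\kappa_j$ for all $j$. Moreover $m=O(n)$, so
$$D=O(n^\theta),\qquad \sup_A\|s_m\|\le e^{O(n)}.\tag{4.2.1}$$

*Step 2: the base point.* After renumbering the points, we may restrict to an infinite set of $m$ for which $n=\kappa_1i_{m,1}$. Lemma 2.3 and Cauchy's inequality give
$$\max_{\overline\Delta_1}\log|f_{m,1}|\ge-\kappa_1i_{m,1}\log i_{m,1}-O(n)=-n\log n-O(n).$$

So the subharmonic functions $u_m=\log|f_{m,1}|/(n\log n)$ satisfy $\max_{\overline\Delta_1}u_m\ge-1-o(1)$. They are uniformly bounded above on $\Delta_2$. By Lemma 4.1, there is a point $z\in\Delta_2$ such that $u_m(z)>-1-\varepsilon$ for infinitely many $m$. We keep only these $m$.

Choose $q\in A$ with $\gamma(q)=\varphi_1(z)$. This point does not depend on $m$. Since $\|s_m(q)\|=\|\ell_0(\gamma(q))\|^D\,|f_{m,1}(z)|$, we have
$$\log\|s_m(q)\|\ge-(1+\varepsilon)\,n\log n-O(n).\tag{4.2.2}$$

*Step 3: the mass.* Apply Lemma 3.2 to $s_m$ at $q$, with $R=n^{(1-\theta)/(\rho+\varepsilon)}$. For this radius,
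$$D\,T_{\gamma,q}(eR)=O(n^\theta R^{\rho+\varepsilon})=O(n).$$
Using (4.2.1) and (4.2.2) and dividing by $n$, we obtain
$$\Bigl(\frac{1-\theta}{\rho+\varepsilon}\log n-\sup_Bg_q\Bigr)\int_B\Theta_m\wedge\omega^{d-1}\le(1+\varepsilon)\log n+O(1).$$
Since $n\to\infty$, the choice of $\theta$ and $\varepsilon$ shows that $\Theta_m$ has mass at most $\lambda$ on $B$ for large $m$. ∎

It remains to pass to the limit. We use two standard facts [De, Ch. III]. A sequence of closed positive currents with locally bounded mass has a weakly convergent subsequence, whose limit is closed and positive. The Lelong number $\nu(\Theta,p)$ is upper semicontinuous in $\Theta$ and in $p$.

*Proof of Theorem 1.1:* Let $\mathcal S\subset A\times(0,\infty)$ be the set of pairs $(p,\kappa)$ such that $\gamma$ parametrizes at $p$ an $LG$-germ of some type $\alpha$ over some $F$, with $\alpha[F:\mathbb Q]<\kappa$. If $\mathcal S$ is empty, take $\Theta=0$. Otherwise, choose a dense sequence $(p_j,\kappa_j)$ in $\mathcal S$, and an increasing sequence of compact sets $B_k$ whose interiors cover $A$.

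For each $k$, apply Proposition 4.2 to the first $k$ pairs, with $B=B_k$ and $\lambda=\frac N{N-d}\rho+\frac1k$. A subsequence of the resulting currents converges to a closed positive current $\Theta$ of total mass at most $\frac N{N-d}\rho$.

Semicontinuity in the current gives $\kappa_j\,\nu(\Theta,p_j)\ge1$ for every $j$. Semicontinuity in the point then gives $\kappa\,\nu(\Theta,p)\ge1$ for every $(p,\kappa)\in\mathcal S$. Letting $\kappa$ decrease to $\alpha[F:\mathbb Q]$ finishes the proof. ∎
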